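\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\EC}{EC}
\DeclareMathOperator{\ESC}{ESC}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{The diameter of the set of embedded cylinder curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Leininger proved that the embedded cylinder curves of a fully punctured flat metric with holonomy of finite order $q\geq 3$ have finite diameter in the curve graph. They asked whether there is a bound depending only on $q$ and the surface $S$. We prove that there is, and we find its size. Up to a universal additive error, the largest diameter is comparable to $\log q/\log|\chi(S)|$, by a factor that tends to $1$ as $|\chi(S)|\to\infty$. The same holds for embedded saddle connections in the arc graph. We also show that the diameter remains finite when the holonomy is infinite. For metrics with cone points, we show that the embedded cylinder curves can accumulate on more than one point of the Gromov boundary.
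\end{abstract}

\maketitle

\section{Introduction}

This paper concerns simple closed geodesics on an orientable surface $S$ of finite type with a \emph{flat metric} $\varphi$. This means a non-positively curved Euclidean cone metric whose completion is a closed Euclidean cone surface. The metric is \emph{fully punctured} if all cone points of the completion are punctures of $S$. A simple closed geodesic that avoids the cone points is the core of an embedded Euclidean cylinder. The isotopy classes of these geodesics form the set $\EC(\varphi)$ of \emph{embedded cylinder curves}, a subset of the curve graph $\C(S)$.

The size of $\EC(\varphi)$ is governed by the \emph{holonomy} of $\varphi$, the group of rotations obtained by parallel transport around loops. If the holonomy lies in $\{\pm I\}$, then $\varphi$ is a semi-translation metric, and $\EC(\varphi)$ has infinite diameter as a consequence of work of Masur \cite{Mas}. Fu and Leininger \cite[Theorem 1]{FL} proved that the diameter is finite if $\varphi$ is fully punctured and its holonomy has finite order $q\geq3$. Their proof takes Hausdorff limits in a finite cover, so it needs finite holonomy and gives no estimate. They asked whether the diameter is bounded in terms of $q$ and $S$ \cite[Question 1]{FL}.

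We answer this question and remove the finiteness hypothesis. In the next two statements, $S$ has genus $g$ and $n\geq1$ punctures, with $3g-3+n\geq2$, and we write
\[ \chi=|\chi(S)|=2g-2+n\geq 2. \]

\begin{theorem}\label{T:main}
Let $\varphi$ be a fully punctured flat metric on $S$ whose holonomy is not contained in $\{\pm I\}$. Then $\EC(\varphi)$ has finite diameter in $\C(S)$. If the holonomy has finite order $q$, then
\[ \diam\EC(\varphi)\leq\frac{\log q}{\log(1+\chi/6)}+40. \]
\end{theorem}

Thus a fully punctured metric has unbounded $\EC(\varphi)$ exactly when it is a semi-translation metric. For holonomy of order $q\geq 3$, the diameter is at most $3.5\log q+40$ on every surface, and at most $41$ once $\chi\geq6q$. The dependence on both $q$ and $S$ is the correct one.

\begin{theorem}\label{T:lower}
For every $S$ and every $q\geq5$, there is a fully punctured flat metric $\varphi$ on $S$ with holonomy of order $q$ such that
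\[ \diam\EC(\varphi)\geq\frac{\log q}{\log(2\chi+3)}-5. \]
\end{theorem}

The ratio of the leading terms in the two theorems is less than $7$ for every $S$, and it tends to $1$ as $\chi\to\infty$. Theorem~\ref{T:ESC} gives the corresponding bounds for embedded saddle connections in the arc graph, which settles the other half of \cite[Question 1]{FL}.

Theorem~\ref{T:main} fails for metrics that are not fully punctured, since $\EC(\varphi)$ can then accumulate on a point of the Gromov boundary $\partial\C(S)$ \cite[Theorem 3]{FL}. Fu and Leininger asked whether there can be more than one such point, and suggested that there cannot \cite[Question 2]{FL}. Theorem~\ref{T:two} gives an example with at least two.

The proof of Theorem~\ref{T:main} uses triangulations by saddle connections. The holonomy forces every triangulation of a unit area surface to have an edge of length at most $\sqrt q$. Starting from that edge, we repeatedly pass to a shortest triangulation containing the current edge. Each step divides the length by roughly $\chi$, until we arrive near the shortest saddle connection of $\varphi$.

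A logarithm whose base grows with the complexity also appears in the estimates of curve graph distance by intersection number due to Aougab \cite{Aou} and Bowditch \cite{Bow}. Aougab and Taylor \cite{AT} showed that those estimates are nearly sharp by twisting along small filling pairs. Our examples combine their idea with a quantitative version of the deformation of square-tiled surfaces in \cite[Section 3.2]{FL}. Square-tiled surfaces with one horizontal and one vertical cylinder are studied by Jeffreys \cite{Jef} and by Aougab, Menasco and Nieland \cite{AMN}. Slopes were used to control paths of saddle connections by Disarlo, Pan, Randecker and Tang \cite{DPRT}. For flat spheres whose cone angles rule out embedded cylinders, Kai Fu and Tahar \cite{FT} bound the number and the lengths of the embedded saddle connections.

\section{Notation}\label{S:notation}

Except in Section~\ref{S:two}, all metrics are fully punctured. We write $S=\bar S\setminus P$, where $\bar S$ is closed and $P$ is the set of punctures. The cone angles at points of $P$ are arbitrary positive numbers. A \emph{saddle connection} is a geodesic segment with endpoints in $P$ and interior in $S$. For saddle connections, the words \emph{embedded} and \emph{disjoint} refer to interiors. The set of embedded saddle connections is $\ESC(\varphi)$.

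The metric completion of the universal cover of $S$ is CAT(0). A saddle connection lifts to the unique geodesic between two distinct completion points, so embedded saddle connections are essential arcs. There are finitely many saddle connections below any given length.

A \emph{triangulation} is a decomposition of $\bar S$ into Euclidean triangles, with vertex set $P$, whose edges are saddle connections. It has $2\chi$ triangles and $3\chi$ edges. We write $\A(S)$ for the arc graph and $\AC(S)$ for the arc and curve graph. In each graph, edges record disjointness. The empty set has diameter $0$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Any set of pairwise disjoint embedded saddle connections is contained in a triangulation. This is the existence of geodesic triangulations of flat surfaces with boundary, applied to the cut surface; see \cite{Sag,Tah}.
\item[(F2)] In a semi-translation metric, every vertex of $\AC(S)$ has a geodesic representative, which is a closed geodesic in $S$ or a concatenation of saddle connections. Representatives of equal or adjacent vertices have no transverse intersection in $S$; see \cite{DLR,MT}.
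\item[(F3)] On curves, $d_{\AC}\leq d_{\C}\leq2d_{\AC}$ \cite[Lemma 2.2]{MM}. On arcs, $d_{\AC}\leq d_{\A}$.
\end{enumerate}

\begin{lemma}\label{L:boundary}
Every simple closed geodesic $\alpha$ in $S$ is disjoint from an embedded saddle connection.
\end{lemma}

\begin{proof}
Push $\alpha$ to one side through parallel closed geodesics. Until a puncture is met, these are simple and pairwise disjoint. Indeed, a first contact would be tangential, and would close the cylinder up into a torus without punctures or a M\"obius band. Since the area is finite, a puncture is eventually met. The limiting curve is a union of saddle connections that cross neither themselves nor $\alpha$.
\end{proof}

\section{Examples}\label{S:examples}

We prove Theorem~\ref{T:lower} by replacing the squares of a square-tiled surface by rhombi. We then give the example with two accumulation points.

\subsection{Distant cylinders on a square-tiled surface}\label{S:squares}

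Let $N\in\{\chi,\chi+1\}$ have the same parity as $g$. Then $N\geq3$. We build a semi-translation surface $X$ from the cylinder $(\R/N\Z)\times[0,1]$, tiled by the squares $Q_i=[i,i+1]\times[0,1]$.

If $g\geq1$, let $r$ be the permutation $(1\ 2)(3\ 4)\cdots(2g-3\ \ 2g-2)$ of $\Z/N\Z$. Glue the top of $Q_i$ to the bottom of $Q_{r(i)+2}$ by a translation. The commutator of $r$ with $i\mapsto i+1$ is a $(2g-1)$-cycle. So $X$ has genus $g$, and all vertices but at most one have angle $2\pi$. Under $i\mapsto r(i)+2$, the orbits of $1$ and $2$ together pass once through $1,\dots,N$ before reaching $\{N+1,N+2\}$. Each changes parity $g-1$ times on the way, so the orbit of $1$ arrives at $N+2$. This permutation is therefore an $N$-cycle.

If $g=0$, glue $(x,1)$ to $(-x,1)$ and $(x,0)$ to $(2-x,0)$. The result is a sphere. The four fold points have angle $\pi$, and the other vertices have angle $2\pi$. A vertical line going up through $Q_i$ comes down through $Q_{-i-1}$ and then goes up through $Q_{i+2}$, so it visits every square.

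In both cases the squares form one horizontal cylinder, the \emph{row}, and one vertical cylinder, the \emph{column}. The vertex set $V$ has $n+N-\chi$ elements. If $N=\chi$, let $P=V$. Otherwise let $P$ omit one vertex of angle $2\pi$, which we take to be $(1,1)$ when $g=0$. This identifies $X$ with $\bar S$.

As in Thurston's construction \cite{Thu}, there are affine twists $f_0$ in the row and $f_1$ in the column, each fixing the boundary of its cylinder pointwise, with derivatives
\[ \begin{pmatrix}1&2N\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2N&1\end{pmatrix}. \]
These matrices and their inverses have norm $\lambda=N+\sqrt{N^2+1}$. Define $v_j\in\Z^2$ for $j\in\Z$ by
\[ v_0=(1,0),\qquad v_1=(0,1),\qquad v_{j+1}=v_{j-1}+2Nv_j. \]
By induction, $v_j$ and $v_{j+1}$ are, in some order, the columns of the derivative of a product of $|j|$ of the maps $f_0^{\pm1},f_1^{\pm1}$. So in direction $v_j$ the surface is a single cylinder $C_j$, spanned by $Nv_j$ and $v_{j-1}$, with $V$ in its boundary. Let $\gamma_j$ be its central closed geodesic.

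\begin{prop}\label{P:distance}
If $i<j$, then $d_{\AC}(\gamma_i,\gamma_j)\geq j-i$.
\end{prop}

\begin{proof}
For $l\in\Z$, let $\xi_l$ be the coordinate on $\R\mathbb P^1\setminus\{[v_l]\}$ given by $\xi_l([v_{l-1}+xv_l])=x$. The recursion shows that $\xi_l([v_k])\leq0$ for $k<l$ and $\xi_l([v_k])\geq2N$ for $k>l$. Hence the open arc $I_l=\{0<\xi_l<2N\}$, whose endpoints are $[v_{l\pm1}]$, contains no $[v_k]$. It follows that the sets $W_l=I_l\cup\{[v_l]\}$ are pairwise disjoint.

A saddle connection or closed geodesic in a direction other than $[v_l]$ crosses $C_l$ from one side to the other. If two such crossings have values of $\xi_l$ differing by more than $N$, they intersect transversely inside $C_l$.

Take a path of length $d$ from $\gamma_i$ to $\gamma_j$ in $\AC(S)$. From the geodesic representative of each vertex, choose one saddle connection or closed geodesic. Let $u_0=[v_i],u_1,\dots,u_d=[v_j]$ be their directions. Fix $l$ with $i<l<j$. If no $u_k$ equals $[v_l]$, then by (F2) the sequence $\xi_l(u_k)$ goes from $(-\infty,0]$ to $[2N,\infty)$ in steps of size at most $N$, so some $u_k$ lies in $I_l$. Thus each of the $j-i-1$ sets $W_l$ contains one of $u_1,\dots,u_{d-1}$.
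\end{proof}

\subsection{Replacing squares by rhombi}

Fix $q\geq5$ and let $\epsilon=2\pi/q<\pi/2$. Let $t$ be a function from the squares to $[-\epsilon,\epsilon]$. Replace each square $Q$ by the rhombus spanned by $(\cos t(Q),\sin t(Q))$ and $(0,1)$, keeping the gluing pattern. This defines a cone metric $\varphi_t$ on $\bar S$. We continue to call the sides horizontal and vertical.

To keep track of directions, take a copy $(Q,a)$ of each square $Q$ for every $a\in\R$, and put $b=a-t(Q)$. Glue these copies following the pattern of $X$, matching the values of $a$ across horizontal sides and the values of $b$ across vertical sides. Away from $V$, the result is a disconnected cover $\hat X$ of $X$. The row and the column lift to closed cylinders, on which $b$ and $a$ respectively are constant.

If the rhombi along a path are laid out in the plane, their horizontal and vertical sides turn by the changes in $a$ and $b$ along a lift of the path. In particular, the holonomies of $\varphi_t$ and $X$ around a loop differ by the change in $a$.

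\begin{lemma}\label{L:order}
We can choose $t$ so that $\varphi_t$ is a fully punctured flat metric on $S$ with holonomy of order exactly $q$.
\end{lemma}

\begin{proof}
The lower left and upper right angles of the rhombus $Q$ are $\pi/2-t(Q)$, and the other two are $\pi/2+t(Q)$.

Suppose $g\geq1$. A vertex outside $P$ keeps the angle $2\pi$ exactly when $\sum_Q c_Q\,t(Q)=0$, for certain integers $c_Q$ with $\sum c_Q=0$ and $\sum|c_Q|\leq4$. If there is no such vertex, put $c=0$. If some $c_Q$ vanishes, let $t$ be $\epsilon$ on that square and $0$ elsewhere. Otherwise $c$ is $(1,1,-1,-1)$ or $(2,-1,-1)$ up to order and sign, and we take $t=(\epsilon,0,\epsilon,0)$ or $t=(0,\epsilon,-\epsilon)$ respectively. Since $X$ has trivial holonomy, all holonomy angles of $\varphi_t$ lie in $\epsilon\Z$. The loop that runs from $Q$ to $Q'$ in the row and returns in the column changes $a$ by $t(Q')-t(Q)$. So the angle $\epsilon$ occurs.

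Suppose $g=0$, so that the cone angles generate the holonomy. Write $t_i=t(Q_i)$. Before the top and bottom are folded, the angles at $(i,1)$ and $(i,0)$ are $\pi+(t_i-t_{i-1})$ and $\pi-(t_i-t_{i-1})$. If $q$ is even, let $t_{-1}=t_0=\epsilon$ and let the other $t_i$ vanish. All cone angles then lie in $\epsilon\Z$, and two of them are $\pi$ and $\pi+\epsilon$. If $q$ is odd, let $t_i=0$ for odd $i$, let $t_{-2}=-\epsilon/2$, and let $t_i=\epsilon/2$ for the other even $i$. Each angle before folding is then $\pi\pm\pi/q$, which generates $\epsilon\Z/2\pi\Z$, and the fold points have such cone angles. In both cases $(t_1-t_0)+(t_{-1}-t_{-2})=0$, so the angle at the vertex $(1,1)$ is $2\pi$.
\end{proof}

The curves $\gamma_j$ grow exponentially in length, but the directions of the rhombi along them drift only linearly in $j$. For this reason they remain geodesic up to lengths of nearly $\sqrt q$.

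\begin{prop}\label{P:persist}
Let $m\geq0$. If $q\geq88N(m+1)\lambda^{2m}$, then $\gamma_{-m}$ and $\gamma_{m+1}$ belong to $\EC(\varphi_t)$.
\end{prop}

\begin{proof}
Let $j\in\{-m,m+1\}$, and write $\gamma=\gamma_j$, $v=v_j$ and $\delta=(m+1)\epsilon$. The curve $\gamma$ is the image of $\gamma_0$ or $\gamma_1$ under a product of $m$ of the maps $f_0^{\pm1},f_1^{\pm1}$. So $|v|\leq\lambda^m$, and since $28\pi<88$,
\begin{equation}\label{E:small}
14\,\delta N|v|^2<1.
\end{equation}

\begin{claim}
The curve $\gamma$ has a closed lift to $\hat X$ on which $|a|,|b|\leq\delta$.
\end{claim}

\begin{proof}[Proof of Claim]
The function $h=(a+b)/2$ is within $\epsilon/2$ of both $a$ and $b$. It therefore varies by at most $\epsilon$ on each lift of the row or the column. Twisting in all lifts of the row at once gives a lift of $f_0$ that changes $h$ by at most $\epsilon$, and similarly for $f_1$. The curves $\gamma_0$ and $\gamma_1$ have closed lifts with $|h|\leq\epsilon/2$. Hence $\gamma$ has one with $|h|\leq(m+\frac12)\epsilon$.
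\end{proof}

Lay out in the plane the periodic chain of squares crossed by this lift, so that $\gamma$ becomes the line $\R v$. Let $F$ be the continuous map on the chain with $F(0)=0$ whose derivative on $(Q,a)$ rotates $(1,0)$ by $a$ and $(0,1)$ by $b$. Then $F$ lays out the corresponding chain of rhombi, and $\|DF-I\|\leq2\delta$. Since the lift is closed, there is a vector $w$ with $F(z+Nv)=F(z)+w$ for all $z$. With $L=N|v|$, we have $|w-Nv|\leq2\delta L$.

Consider a side crossed by $\R v$ at $xNv$, where $0\leq x<1$, and let $z$ be one of its endpoints. Write $z=xNv+u$ and $F(z)=xw+u'$. Then $|u|\leq1$ and
\[ |u'-u|\leq|F(z)-z|+|w-Nv|\leq2\delta(L+1)+2\delta L\leq5\delta L. \]
Using \eqref{E:small}, we get
\[ \bigl|\det(w/L,u')-\det(v/|v|,u)\bigr|\leq(1+2\delta)5\delta L+2\delta\leq7\delta L<\frac1{2|v|}. \]
On the other hand, $|\det(v/|v|,u)|$ is the distance from $z$ to $\R v$. This is at least $1/(2|v|)$, because $C_j$ has width $1/|v|$. So the two determinants have the same sign. By periodicity, the line $\R w$ crosses the interior of the image of every side crossed by $\R v$. It therefore runs through the chain of rhombi, and projects to a closed $\varphi_t$-geodesic $\gamma'$ homotopic to $\gamma$ in $\bar S\setminus V$.

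It remains to see that $\gamma'$ is simple. In the universal cover of $\bar S\setminus V$, the graph dual to the squares is a tree. Two distinct lifts of $\gamma'$ can meet only in the chain of squares that they share, and this chain is finite because $\gamma$ is primitive. They leave the chain through four distinct sides. The two pairs of sides are unlinked, because the corresponding lifts of $\gamma$ are disjoint. So the two lifts of $\gamma'$ cross an even number of times. When the chain is laid out they become distinct straight lines, so they cross at most once. Hence they are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Take $\varphi=\varphi_t$ from Lemma~\ref{L:order}. Let $\mu=2\chi+3\geq7$ and $m=\lfloor\frac12\log_\mu q\rfloor-2$. If $m<0$, the asserted bound is negative, so assume $m\geq0$. Since $\lambda\leq\mu-\frac12$, we have $(\mu/\lambda)^{2m}\geq1+m/\lambda\geq(m+1)/\mu$. Also $88N<44\mu<\mu^3$. Therefore
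\[ 88N(m+1)\lambda^{2m}\leq\mu^{2m+4}\leq q. \]
By Propositions~\ref{P:distance} and~\ref{P:persist}, the curves $\gamma_{-m}$ and $\gamma_{m+1}$ lie in $\EC(\varphi)$, and
\begin{equation}\label{E:lower}
d_{\C}(\gamma_{-m},\gamma_{m+1})\geq d_{\AC}(\gamma_{-m},\gamma_{m+1})\geq2m+1\geq\log_\mu q-5.
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Two accumulation points}\label{S:two}

Here we allow cone points. By Klarreich \cite{Kla}, $\partial\C(S)$ is the space of filling measured foliations with the measures forgotten. Moreover, a sequence of curves converges to such a foliation $\mathcal F$ if all its projective limits have zero intersection number with $\mathcal F$. The idea is to find a metric that arises from the slit construction of \cite[Section 3.3]{FL} and has a symmetry that moves the slits.

\begin{theorem}\label{T:two}
The closed surface $S$ of genus $3$ has a flat metric $\varphi$ with holonomy of order $4$ for which $\EC(\varphi)$ accumulates on at least two points of $\partial\C(S)$.
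\end{theorem}

\begin{proof}
For $c>3$, let $Y$ be the double of the pentagon with vertices
\[ O=(0,0),\quad A=(c,0),\quad B=(c,1),\quad E=(3,1),\quad D=(2,2). \]
Its cone angles are $\pi/2$ at $O$, $\pi$ at $A,B,D$, and $5\pi/2$ at $E$. Let $S\to Y$ be the cyclic cover of degree $4$ branched over $O,A,B,D$, with monodromy $1\in\Z/4\Z$ about each. Then $S$ has genus $3$. The pulled back metric $\varphi$ has cone angles $4\pi$ and $5\pi/2$, and its holonomy has order $4$.

Unfold eight copies of the pentagon around $O$. Their union contains the square with vertices $\pm(3,1)$ and $\pm(1,-3)$. This square projects to a monogon $M\subset Y$ around $O$, with a corner of angle $\pi/2$ at $E$. Remove $M$ and fold the boundary loop at its midpoint. The result is a sphere $Y'$ with four cone points of angle $\pi$, and the folded loop is a straight slit in $Y'$. Collapsing $M$ onto the slit identifies $(Y;O,A,B,D)$ with $Y'$ as a sphere with four marked points. Away from $M$ this identification is a local isometry.

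The surface $Y'$ is the quotient of the plane by the group generated by the half-turns about the points of a lattice $\Lambda$. Varying $c$ changes only the width of the vertical cylinder obtained by doubling $[3,c]\times[0,1]$. So $\Lambda$ has a basis $(0,1)$, $(x_0+c,y_0)$, with $x_0$ and $y_0$ independent of $c$. In these coordinates the slit has direction $(1,2)$. Choose $c$ so that no nonzero vector of $\Lambda$ has this direction. The foliation $\mathcal F_0$ of $Y'$ parallel to the slit then has no saddle connections, so it lifts to a filling foliation $\mathcal F$ of $S$.

Choose primitive vectors $u_k\in\Lambda$ with $\det(u_k,(1,2))\to0$. The proportion of closed geodesics of $Y'$ in direction $u_k$ that meet the slit tends to $0$. For large $k$ one of them misses the slit, and lifts to a curve $\alpha_k\in\EC(\varphi)$. Since $i(\alpha_k,\mathcal F)\to0$, these curves converge to $\mathcal F$.

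The reflection $\iota$ of $Y$ exchanging the two pentagons lifts to an isometry of $\varphi$. So $\EC(\varphi)$ also accumulates on the lift $\mathcal F'$ of $\iota(\mathcal F_0)$. Now $\iota$ acts on slopes, measured in a basis of $\Lambda$, by an involution of determinant $-1$ in $\mathrm{PGL}_2(\Z)$. Such an involution fixes only rational slopes. Hence $\iota(\mathcal F_0)$ is equivalent to a linear foliation of $Y'$ transverse to $\mathcal F_0$. Therefore $i(\mathcal F,\mathcal F')>0$, and $\mathcal F\neq\mathcal F'$ in $\partial\C(S)$.
\end{proof}

\section{Main Theorem}\label{S:main}

We return to fully punctured metrics and prove the upper bound.

\medskip
\noindent\textbf{Theorem~\ref{T:main}.}
\emph{Let $\varphi$ be a fully punctured flat metric on $S$ whose holonomy is not contained in $\{\pm I\}$. Then $\EC(\varphi)$ has finite diameter in $\C(S)$. If the holonomy has finite order $q$, then}
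\[ \diam\EC(\varphi)\leq\frac{\log q}{\log(1+\chi/6)}+40. \]

Throughout this section, $\varphi$ is scaled to have area $1$. The holonomy enters only through the first lemma.

\begin{lemma}\label{L:short}
If the holonomy is not contained in $\{\pm I\}$, then there is $R\geq1$ such that every triangulation has an edge of length at most $R$. If the holonomy has finite order $q\geq3$, we may take $R=\sqrt q$.
\end{lemma}

\begin{proof}
Let $T$ be a triangulation whose shortest edge has length $\ell$. Consider a loop transverse to $T$ whose holonomy is the rotation by $\theta$. For its $i$th passage through a triangle, let $\psi_i$ be the angle between the sides of entry and exit, with $\psi_i=0$ if they are the same side. Comparing the lines tangent to successive edges shows that $\theta\equiv\sum\pm\psi_i$ modulo $\pi$. Hence
\begin{equation}\label{E:sine}
|\sin\theta|\leq\sum_i\sin\psi_i.
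\end{equation}

Suppose the holonomy has order $q\geq3$. The embedded cycles in the dual graph of $T$ generate $H_1(S;\Z)$, so one of them has $\theta\notin\pi\Z$. Since $\theta$ is a multiple of $\pi/q$, we have $|\sin\theta|\geq\sin(\pi/q)\geq2/q$. This cycle visits each triangle at most once, and each angle $\psi$ of a triangle $\Delta$ satisfies $\sin\psi\leq2\area(\Delta)/\ell^2$. So \eqref{E:sine} gives $2/q\leq2/\ell^2$, that is, $\ell\leq\sqrt q$.

In general, fix a polygonal loop $\gamma$ in $S$ with $\theta\notin\pi\Z$, independently of $T$. We may assume, for some $k$ and some $r>0$, that $\gamma$ has $k$ sides, each lying within distance $r$ of the center of an embedded Euclidean disk of radius $2r$. We may also assume that its corners lie on no saddle connection. Along a geodesic, successive crossings of one side are at least $r$ apart. So a saddle connection of length $c\geq r$ crosses $\gamma$ at most $2kc/r$ times.

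Suppose $\ell\geq r$, and let $\Delta$ have side lengths $a\leq b\leq c$. Then $\gamma$ passes through $\Delta$ at most $6kc/r$ times. Since $b\geq c/2$, each angle $\psi$ of $\Delta$ satisfies
\[ \sin\psi\leq\frac{2\area(\Delta)}{ab}\leq\frac{4\area(\Delta)}{\ell c}. \]
Now \eqref{E:sine} gives $|\sin\theta|\leq24k/(r\ell)$, which bounds $\ell$ independently of $T$.
\end{proof}

Fix a shortest saddle connection $\sigma$, and let $\rho$ be its length. Distinct completion points of the universal cover are at distance at least $\rho$. It follows that $\sigma$ is embedded: if two of its lifts crossed, their endpoints nearest the crossing would be distinct and less than $\rho$ apart.

Call a triangulation \emph{fat} if some triangle has two angles of size at least $\pi/4$, and \emph{thin} otherwise.

\begin{lemma}\label{L:fat}
Every edge of a fat triangulation is within distance $3$ of $\sigma$ in $\A(S)$.
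\end{lemma}

\begin{proof}
Let $\tau$ be a side of a triangle $\Delta$ whose two adjacent angles are at least $\pi/4$. It suffices to show that $d_{\A}(\tau,\sigma)\leq2$.

Suppose that lifts $\tilde\sigma$ and $\tilde\tau$ cross at a point $x$, and let $p$ be an endpoint of $\tilde\tau$. By uniqueness of geodesics, $p$ is not an endpoint of $\tilde\sigma$. The open ball of radius $\rho$ about $p$ is a Euclidean cone containing no other completion point. If $\tilde\sigma$ meets this ball, it does so in a full chord of length at most $\rho$. In either case $d(x,p)\geq\sqrt3\rho/2$.

The triangle $\Delta$ contains the right isosceles triangle with hypotenuse $\tau$. So the segment of $\sigma$ that enters $\Delta$ through the side $\tau$ at $x$ stays in $\Delta$ for a length of at least $\sqrt{3/8}\,\rho>\rho/2$. Different crossings give segments with disjoint interiors, so $\sigma$ crosses $\tau$ at most once.

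If there is a crossing, follow $\tau$ from an endpoint to the crossing, and then follow $\sigma$ to an endpoint. The resulting arc is essential, since its lift joins distinct completion points, and it can be isotoped off both $\sigma$ and $\tau$.
\end{proof}

Let $K$ be a nonempty set of pairwise disjoint embedded saddle connections. By (F1), we can choose a triangulation $T(K)$ of least total length among those containing $K$. If $T(K)$ is thin, then each of its triangles is obtuse, and we call the longest side of a triangle its \emph{base}. An edge is \emph{free} if it is not in $K$ and is not the base of any triangle. Put
\[ s=1/\sqrt{2\chi}. \]

\begin{lemma}\label{L:thin}
Suppose that $K$ has total length $L$ and that $T(K)$ is thin.
\begin{enumerate}
\item The free edges have total length at most $L+\chi s$.
\item If $K$ is a single edge, then $L>2s$ and there are $\chi+1$ free edges.
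\item There is a set $G$ of at least $\chi+1-|K|$ free edges, no nonempty subset of which is a boundary modulo $2$ in $\bar S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that an edge $e\notin K$ cannot be the base on both of its sides. If it were, the two triangles would form a convex quadrilateral whose other two vertices lie in the open disk with diameter $e$. Replacing $e$ by the other diagonal would then shorten $T(K)$.

(1) Let $\Delta$ have base of length $c$, other sides of lengths $a$ and $b$, height $h$, and base angles $\psi,\psi'<\pi/4$. Then $h<c/2$, so $h^2<\area(\Delta)<c^2/4$. Therefore
\[ a+b-c=h\Bigl(\tan\frac\psi2+\tan\frac{\psi'}2\Bigr)\leq h\leq\sqrt{\area(\Delta)}. \]
Sum over the $2\chi$ triangles. By the Cauchy--Schwarz inequality, the right side sums to at most $\sqrt{2\chi}=2\chi s$. On the left, a free edge contributes twice its length, any other edge outside $K$ contributes $0$, and $K$ contributes at least $-2L$.

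(2) A longest edge of $T(K)$ is the base on both sides, so it is the edge of $K$. Summing areas gives $1<2\chi L^2/4$, that is, $L>2s$. The remaining $2\chi-2$ triangles have distinct bases outside $K$. So there are $3\chi-1-(2\chi-2)=\chi+1$ free edges.

(3) Orient the dual edge of each base outside $K$ away from the triangle of which it is the base. Each triangle has at most one outgoing edge, and the length of the base strictly increases along each oriented edge. So these dual edges form a forest. Extend the forest to a spanning tree of the dual graph. There are $\chi+1$ edges of $T(K)$ not dual to edges of the tree, and we let $G$ consist of those not in $K$. They are free. A set of triangles whose boundary modulo $2$ lies in $G$ is closed under adjacency in the tree. It therefore contains all of the triangles or none, and its boundary is zero.
\end{proof}

\begin{prop}\label{P:arc}
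If $\tau\in\ESC(\varphi)$ has length at most $R$, where $R\geq1$, then
\[ d_{\A}(\tau,\sigma)\leq4+\frac{\log(R\sqrt{2\chi})}{\log(\chi+1)}\leq5+\frac{\log R}{\log(\chi+1)}. \]
\end{prop}

\begin{proof}
Let $\tau_0=\tau$. As long as $T_k=T(\{\tau_k\})$ is thin, let $\tau_{k+1}$ be a shortest free edge of $T_k$. By Lemma~\ref{L:thin}, the lengths $L_k$ of these edges satisfy
\[ L_{k+1}-s\leq\frac{L_k+\chi s}{\chi+1}-s=\frac{L_k-s}{\chi+1}. \]
If $k\geq 1$ and $T_0,\dots,T_{k-1}$ are thin, then $s<L_{k-1}-s\leq R(\chi+1)^{1-k}$. So $T_k$ is fat for some $k\leq1+\log(R/s)/\log(\chi+1)$. Now apply Lemma~\ref{L:fat}.
\end{proof}

Passing from $\A(S)$ to $\C(S)$ by (F3) costs a factor of $2$. To avoid this loss when $\chi$ is large, we repeat the argument with objects that are also disjoint at the punctures.

\begin{prop}\label{P:curve}
Suppose $\chi\geq25$, and let $\tau\in\ESC(\varphi)$ have length at most $R$, where $R\geq1$. Then there are curves $\beta$ and $\beta'$ such that $\beta$ is disjoint from $\tau$,
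\[ d_{\C}(\beta,\beta')\leq1+\frac{\log R}{\log(1+\chi/6)},\qquad\text{and}\qquad d_{\AC}(\beta',\sigma)\leq6. \]
\end{prop}

\begin{proof}
Let $K$ consist of one or two disjoint embedded saddle connections. Take small disjoint round disks about the punctures, meeting $K$ only in radii. A \emph{link} with support $K$ is an essential simple closed curve in $S$, or a simple arc joining two distinct punctures, that coincides with $\bigcup K$ outside the disks. Its \emph{length} is the total length of $K$. The disks may be shrunk at will, which changes a link only by an isotopy.

Each link determines an essential curve: the link itself if it is closed, and the boundary of a regular neighborhood if it is an arc. Links that are disjoint in $\bar S$ determine disjoint curves. Put $\nu=(\chi-11)/2$, and note that $\nu\geq1+\chi/6$.

\begin{claim}
If $\kappa$ is a link with support $K$ and length $L$, and $T(K)$ is thin, then $\kappa$ is disjoint from a link of length at most $(L+\chi s)/\nu$.
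\end{claim}

\begin{proof}[Proof of Claim]
The set $G$ of Lemma~\ref{L:thin} has at least $\chi-1$ edges. So each of its $11$ shortest edges has length at most $(L+\chi s)/(\chi-11)$. It suffices to find a link disjoint from $\kappa$ and supported on at most two of these.

Shrink the disks until $T(K)$ meets them only in radii. Call the components of the disks minus $\kappa$ \emph{chambers}. A chamber is \emph{ordinary} if it is a whole disk, and \emph{special} otherwise. If $\kappa$ is closed, it meets the disks in at most two chords. If $\kappa$ is an arc, it meets them in two end segments and at most one chord. Either way there are at most four special chambers.

The $11$ edges define a graph whose vertices are the chambers. This graph contains one of the following:
\begin{enumerate}
\item[(a)] a loop, or two edges joining the same two distinct chambers;
\item[(b)] an edge joining two distinct ordinary chambers;
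\item[(c)] two edges joining one special chamber to two distinct ordinary chambers.
\end{enumerate}
Otherwise it would have at most six edges between special chambers, at most four from special to ordinary chambers, and no others.

In case (a), join the ends of the edges inside their chambers, avoiding the punctures. This gives a simple closed curve. It is nonzero in $H_1(\bar S;\Z/2\Z)$ by the choice of $G$, so it is essential. In cases (b) and (c), run the ends in the ordinary chambers to the punctures. In case (c), also join the other two ends inside the special chamber, avoiding the puncture. This gives a simple arc joining distinct punctures. In every case we obtain a link disjoint from $\kappa$.
\end{proof}

There is a link $\kappa_0$ with support $\{\tau\}$ whose curve $\beta$ is disjoint from $\tau$. If the endpoints of $\tau$ differ, take $\tau$ itself. Otherwise one of the two push-offs of the loop $\tau$ is essential, since $S$ is not a thrice-punctured sphere.

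Apply the claim repeatedly to obtain links $\kappa_k$ with supports $K_k$. Their lengths satisfy
\[ L_k\leq R\nu^{-k}+\frac{\chi s}{\nu-1}=R\nu^{-k}+\frac{\sqrt{2\chi}}{\chi-13}\leq R\nu^{-k}+1. \]
So for some $k\leq1+\log R/\log\nu$, either $T(K_k)$ is fat or $L_k\leq2$. Let $\beta'$ be the curve of $\kappa_k$, so that $d_{\C}(\beta,\beta')\leq k$, and let $e\in K_k$. Then $d_{\A}(e,\sigma)\leq4$. In the first case this follows from Lemma~\ref{L:fat}. In the second it follows from Proposition~\ref{P:arc}, because $2\sqrt{2\chi}<\chi+1$ and distances are integers.

Finally, some essential curve misses a neighborhood of $\bigcup K_k$ in $\bar S$. Otherwise every complementary region would be a disk with at most one puncture, and Euler's formula would give $\chi\leq|K_k|\leq2$. This curve is disjoint from both $\beta'$ and $e$, so $d_{\AC}(\beta',\sigma)\leq2+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
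Let $R$ be as in Lemma~\ref{L:short}. Both assertions follow from the estimate
\begin{equation}\label{E:R}
\diam\EC(\varphi)\leq\frac{2\log R}{\log(1+\chi/6)}+40.
\end{equation}
Let $\alpha\in\EC(\varphi)$. By Lemma~\ref{L:boundary}, $\alpha$ is disjoint from an embedded saddle connection. By (F1), that saddle connection lies in a triangulation, and this has an edge $\tau$ of length at most $R$. Thus $d_{\AC}(\alpha,\tau)\leq2$.

Suppose $\chi\leq24$. Proposition~\ref{P:arc} gives $d_{\AC}(\alpha,\sigma)\leq7+\log R/\log(\chi+1)$. By (F3),
\[ \diam\EC(\varphi)\leq28+\frac{2\log R}{\log\sqrt{\chi+1}}. \]
In this range $\sqrt{\chi+1}\geq1+\chi/6$, so \eqref{E:R} holds.

Suppose $\chi\geq25$, and take $\beta$ and $\beta'$ from Proposition~\ref{P:curve}. Then $d_{\AC}(\alpha,\beta)\leq3$, so $d_{\C}(\alpha,\beta')\leq7+\log R/\log(1+\chi/6)$. Any two curves within distance $6$ of $\sigma$ in $\AC(S)$ are within distance $24$ of each other in $\C(S)$. This gives \eqref{E:R}.
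\end{proof}

\noindent\textbf{Remark.} The bound is also explicit, whatever the holonomy, if some puncture has cone angle $\theta\notin\pi\Z$. Modulo $\pi$, each triangle contributes to $\theta$ either nothing or plus or minus one of its angles. The proof of Lemma~\ref{L:short} then shows that \eqref{E:R} holds with $R^2=2/|\sin\theta|$.

\medskip

The same arguments apply to embedded saddle connections. For finite holonomy, the finiteness statement below is \cite[Theorem 5]{FL}.

\begin{theorem}\label{T:ESC}
Let $\varphi$ be a fully punctured flat metric on $S$ whose holonomy is not contained in $\{\pm I\}$. Then $\ESC(\varphi)$ has finite diameter in $\A(S)$. If the holonomy has finite order $q$, then
\[ \diam\ESC(\varphi)\leq\frac{\log q}{\log(\chi+1)}+12. \]
For every $S$ and every $q\geq5$, some such metric with holonomy of order $q$ satisfies
\[ \diam\ESC(\varphi)\geq\frac{\log q}{\log(2\chi+3)}-7. \]
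\end{theorem}

\begin{proof}
Let $R$ be as in Lemma~\ref{L:short}. Every embedded saddle connection lies in a triangulation with an edge of length at most $R$. By Proposition~\ref{P:arc}, it is within distance $6+\log R/\log(\chi+1)$ of $\sigma$. This proves the upper bounds. For the lower bound, apply Lemma~\ref{L:boundary} to the two curves in \eqref{E:lower}, and use $d_{\A}\geq d_{\AC}$.
\end{proof}

\section{Questions}

Let $D(S,q)$ be the largest diameter of $\EC(\varphi)$ among fully punctured flat metrics on $S$ with holonomy of order $q\geq3$. Theorems~\ref{T:main} and~\ref{T:lower} determine the coefficient of $\log q$ in $D(S,q)$ asymptotically as $\chi\to\infty$. They do not determine it exactly for a fixed surface.

\begin{question}
For fixed $S$, does $D(S,q)/\log q$ converge as $q\to\infty$? If so, what is the limit?
\end{question}

Theorem~\ref{T:two} leaves open how large the set of accumulation points can be when cone points are present.

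\begin{question}
For flat metrics on $S$ with holonomy of order $q\geq3$, is the number of accumulation points of $\EC(\varphi)$ in $\partial\C(S)$ bounded in terms of $q$ and $S$?
\end{question}

\end{document}
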